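\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\ul}{\underline{u}}
\newcommand{\dist}{\operatorname{dist}}

\title{The $3$-dispersion generalized Benjamin-Ono equations: critical well-posedness and global theory in the whole subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study $u_t+D_x^\alpha u_x\pm u^3u_x=0$ for $1\le\alpha\le2$. We prove local well-posedness in $H^s(\R)$, with analytic flow, for $s\ge\max\{\frac12-\frac\alpha3,\frac34-\frac\alpha2\}$, and scattering for small data at the endpoint. This index is sharp. In particular, the scaling-critical theory known for the nonlinearities $u^ku_x$ with $k\ge4$ extends to $k=3$ exactly when $\alpha\ge\frac32$. For $\alpha>\frac32$ we also prove global well-posedness for data of any size at every regularity above scaling. For the quartic KdV equation this lowers the known range from $s>-\frac1{24}$ to $s>-\frac16$.
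\end{abstract}

\section{Introduction}

This paper concerns the $k$-dispersion generalized Benjamin-Ono ($k$-DGBO) equations
\begin{equation}\label{eq}
\begin{cases}
u_t+D_x^\alpha u_x+\mu\,u^ku_x=0,\qquad (t,x)\in\R\times\R,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
with $u$ real-valued, $\alpha\in[1,2]$, $\mu=\pm1$, and $D_x^\alpha$ the Fourier multiplier with symbol $|\xi|^\alpha$. The values $\alpha=2$ and $\alpha=1$ give the generalized KdV and Benjamin-Ono equations. Smooth solutions conserve the mass $\|u(t)\|_{L^2}^2$. If $u$ is a solution, so is $u^\lambda(t,x):=\lambda^{\alpha/k}u(\lambda^{\alpha+1}t,\lambda x)$, and
\[
\|u^\lambda(0)\|_{\dot H^s}=\lambda^{s-s_k}\|u(0)\|_{\dot H^s},\qquad s_k:=\frac12-\frac\alpha k .
\]

For $k\ge4$, local well-posedness in the critical space $\dot H^{s_k}$ is due to Kenig, Ponce and Vega \cite{KPV93} for $\alpha=2$, to Vento \cite{V2} for $\alpha=1$, and to Campos, Linares and Santos \cite[Theorem 1.3]{CLS} for $\alpha\in(1,2]$. The latter authors also obtained scattering for small data and, in the defocusing case with $k$ even, for large data of finite energy \cite{CLS2}.

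Less is known for $k=3$. When $\alpha=2$, Gr\"unrock \cite{G} proved local well-posedness for $s>-\frac16$, and Tao \cite{T} reached $\dot H^{-1/6}$; see also Koch and Marzuola \cite{KM}. Global well-posedness for large data was shown for $s>-\frac1{42}$ by Gr\"unrock, Panthee and Silva \cite{GPS}, and for $s>-\frac1{24}$ by Correia \cite{C}. For fractional $\alpha$, \cite[Theorems 1.11 and 1.17]{CLS} state local well-posedness for $s>s_3$ and, if $\alpha>\frac32$, global well-posedness for $s>-\frac{(2\alpha-3)^2}{24\alpha-6}$.

Our aim is to find the optimal local theory for $k=3$, and to make it global in the whole subcritical range when $s_3<0$. From now on $k=3$, and
\[
s_*:=\max\Big\{\frac12-\frac\alpha3,\ \frac34-\frac\alpha2\Big\}
=\begin{cases}s_3\le0,&\frac32\le\alpha\le2,\\[2pt] \frac32s_3>0,&1\le\alpha<\frac32.\end{cases}
\]

\begin{theorem}[Critical and endpoint local well-posedness]\label{thm:lwp}
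Let $\alpha\in[1,2]$. Let $\mathcal H=H^s(\R)$ with $s\ge s_*$ or, if $\alpha\ge\frac32$, let $\mathcal H=\dot H^{s_3}(\R)$. For every $u_0\in\mathcal H$ there are $T>0$ and a solution of \eqref{eq} which belongs to, and is unique in, the space $X^m([0,T])\subset C([0,T];\mathcal H)$ of Section \ref{sec:spaces}. The data-solution map is real analytic and Lipschitz near $u_0$.

If $s>s_*$, then $T$ depends only on $\|u_0\|_{H^s}$. If $u_0\in H^{s'}$ for some $s'>s_*$, then $u\in C([0,T];H^{s'})$.
\end{theorem}

\begin{theorem}[Scattering for small data]\label{thm:small}
There is $\delta>0$ with the following property. Suppose that either
\begin{enumerate}
\item[1.] $\alpha\in[\frac32,2]$, $\mathcal H=\dot H^{s_3}$ and $\|u_0\|_{\dot H^{s_3}}\le\delta$, or
\item[2.] $\alpha\in[1,\frac32)$, $u_0\in\mathcal H=H^{s_*}$ and $\|u_0\|_{L^2}\|u_0\|^2_{\dot H^{s_*}}\le\delta$.
\end{enumerate}
Then the solution is global, and there are $u_\pm\in\mathcal H$ such that $\|u(t)-e^{-tD_x^\alpha\partial_x}u_\pm\|_{\mathcal H}\to0$ as $t\to\pm\infty$.
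\end{theorem}

\begin{remark}
The case $\alpha=\frac32$ is mass-critical, and there we reach $L^2(\R)$. Kenig, Martel and Robbiano \cite{KMR} studied mass-critical equations of this type in the energy space.
\end{remark}

If $\alpha>\frac32$, mass conservation makes the solutions global for $s\ge0$. The next theorem covers all the remaining subcritical indices.

\begin{theorem}[Global well-posedness above scaling]\label{thm:gwp}
Let $\alpha\in(\frac32,2]$, $s_3<s<0$ and $u_0\in H^s(\R)$. Then the solution of \eqref{eq} is global, and for every $\rho>0$
\[
\|u(t)\|_{H^s}\le C(\alpha,s,\rho,\|u_0\|_{H^s})\,(1+|t|)^\rho,\qquad t\in\R .
\]
In particular, the quartic KdV equation is globally well-posed in $H^s(\R)$ for all $s>-\frac16$.
\end{theorem}

We do not know whether large solutions are global at $s=s_3$. Our last result shows that the gap between $s_3$ and $s_*$ comes from the equation and not from the method.

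\begin{theorem}[Failure of uniform continuity]\label{thm:ill}
Let $\alpha\in[1,\frac32)$ and $s_3\le s<s_*$. For every small $\delta>0$ there are solutions $U_n,\tilde U_n\in C(\R;H^\infty)$ and times $t_n\to0^+$ such that
\begin{gather*}
\|U_n(0)\|_{H^s}+\|\tilde U_n(0)\|_{H^s}\lesssim\delta,\qquad \|U_n(0)-\tilde U_n(0)\|_{H^s}\to0,\\
\|U_n(t_n)-\tilde U_n(t_n)\|_{\dot H^s}\gtrsim\delta^4 .
\end{gather*}
\end{theorem}

\begin{remark}
Thus the flow is uniformly continuous near the origin of $\dot H^{s_3}$ if and only if $\alpha\ge\frac32$. It also follows that \cite[Theorem 1.11]{CLS} cannot hold as stated when $\alpha<\frac32$ and $s_3<s<s_*$. In Case 2 of its proof, a factor $\langle\xi_4\rangle^{-s}$ with $|\xi_4|\ll|\xi_3|$ is bounded by $|\xi_3|^{-s}$, which requires $s\le0$. Theorem \ref{thm:ill} does not exclude a flow that is merely continuous.
\end{remark}

The case $\alpha=1$ deserves a comment. Here local well-posedness was known for $s>\frac13$, by Molinet and Ribaud \cite{MR} for small data and by Vento \cite{V2} in general. Theorem \ref{thm:lwp} gives $s\ge\frac14$. In the range $\frac14\le s<\frac13$ this contradicts \cite[Theorem 2]{V1}, which asserts that the flow is not $C^4$ for $s<\frac13$. The point at issue is whether the quartic Picard iterate is bounded. Our bound for it (Lemma \ref{lem:five} and Proposition \ref{prop:multi}, applied to free waves) needs only the classical bilinear and $L^6$ estimates, so it can be checked independently of the rest of the paper.

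The proofs rest on one device. We measure a function by the smallest density that dominates its square and moves with speeds in a given interval. Two functions with disjoint intervals of speeds satisfy a bilinear $L^2$ estimate, with no loss in the length of time or in the ratio of the frequencies. By local conservation of mass, the low frequencies of a \emph{large} solution are dominated by a slow density, even if they do not disperse. This allows us to control the high frequencies on time intervals of any polynomial length.

Several ingredients come from earlier work. Lemma \ref{lem:bil} is a form of the div-curl lemma used by Tu and Zhou \cite{TZ}, and of the bilinear virial identities of Planchon and Vega \cite{PV}. Density-flux identities are used systematically for long-time problems by Ifrim and Tataru \cite{IT}. The combination of bilinear and Strichartz estimates for a quartic nonlinearity follows \cite{G,T,KM}. The weight in Section \ref{sec:global} is that of the $I$-method \cite{CKSTT}. The induction there is in the spirit of Dodson's long-time Strichartz estimates \cite{D1}, which he has combined with the $I$-method and bilinear Morawetz estimates for the Schr\"odinger equation \cite{D2}.

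Section \ref{sec:lin} contains the notation and the linear estimates. Theorems \ref{thm:lwp} and \ref{thm:small} are proved in Section \ref{sec:wp}, Theorem \ref{thm:gwp} in Section \ref{sec:global}, and Theorem \ref{thm:ill} in Section \ref{sec:ill}.

\section{Notations and Linear Estimates}\label{sec:lin}

We write $L=D_x^\alpha\partial_x$, $\omega(\xi)=\xi|\xi|^\alpha$ and $V(t)=e^{-tL}$. Throughout, $I$ is a compact interval and space-time norms are taken over $I\times\R$. Implicit constants may depend on $\alpha$ and $s$, but never on $I$. Convolutions act in $x$, and the \emph{spectrum} of a function is the support of its Fourier transform in $x$. By the symmetry $(t,x)\mapsto(-t,-x)$, it is enough to consider positive times.

We use a fine Littlewood-Paley decomposition. Let $r\in(1,1.001]$ be a constant fixed below, and let $M,N$ range over $\D=r^{\mathbb Z}$. Take an even smooth $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-r,r]$. Let $P_{\le N}$ have symbol $\chi(\xi/N)$. Then $P_N:=P_{\le N}-P_{\le N/r}$ has symbol supported in $\Omega_N:=\{N/r\le|\xi|\le rN\}$.

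If $v$ has spectrum in $\Omega_N$, $v_t+Lv=g$ and $t_0\in I$, the Strichartz estimates of \cite{KPV91} give
\begin{equation}\label{str}
\|v\|_{L^\infty_tL^2_x}+N^{\frac{\alpha-1}6}\|v\|_{L^6_{t,x}}\lesssim\|v(t_0)\|_{L^2}+N^{-\frac{\alpha-1}6}\|g\|_{L^{6/5}_{t,x}} .
\end{equation}

\subsection{Densities with prescribed speeds}

Let $\Gamma=[\gamma_1,\gamma_2]$. A \emph{$\Gamma$-density} on $I$ is a function $0\le\rho\in C(I;L^1)$, together with a flux $J$ and a source $F\in L^1_{t,x}$, such that
\[
\rho_t+J_x=F,\qquad \gamma_1\rho\le J\le\gamma_2\rho .
\]
Put $E(\rho):=\|\rho\|_{L^\infty_tL^1_x}+\|F\|_{L^1_{t,x}}$ and
\[
\|v\|_\Gamma:=\inf\{E(\rho)^{1/2}:\ \rho\text{ is a $\Gamma$-density and }|v|^2\le\rho\}.
\]
This quantity dominates $\|v\|_{L^\infty_tL^2_x}$ and is monotone in $|v|$. It decreases when $\Gamma$ is enlarged or $I$ is shrunk. Moreover, for $\varphi\in L^1(\R)$ and for a finite union of intervals $I=\bigcup I_i$,
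\begin{equation}\label{props}
\Big\|\sum_{n\ge1}v_n\Big\|_\Gamma\le\sum_{n\ge1}\|v_n\|_\Gamma,\qquad
\|\varphi*v\|_\Gamma\le\|\varphi\|_{L^1}\|v\|_\Gamma,\qquad
\|v\|_{\Gamma,I}\le\sum_i\|v\|_{\Gamma,I_i}.
\end{equation}
Indeed, if $|v_n|^2\le\rho_n$ and $E(\rho_n)\le e_n^2$, then $|\sum v_n|^2\le(\sum e_n)\sum\rho_n/e_n$. If $|v|^2\le\rho$, then $|\varphi*v|^2\le\|\varphi\|_{L^1}|\varphi|*\rho$. Finally, a density on $I_i$ extends to $I$, with the same $E$, by translation at speed $\gamma_1$.

\begin{lemma}\label{lem:bil}
If $d=\dist(\Gamma,\Gamma')>0$, then $\|vw\|_{L^2_{t,x}}\le d^{-1/2}\|v\|_\Gamma\|w\|_{\Gamma'}$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ lies to the right of $\Gamma'$, and let $\rho_1,\rho_2$ be densities for $\Gamma,\Gamma'$. Mollification in $x$ preserves these classes and does not increase $E$. By Fatou's lemma we may therefore assume that the densities are mollified. Then
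\[
\frac d{dt}\iint_{y<x}\rho_1(x)\rho_2(y)=\int(J_1\rho_2-\rho_1J_2)\,dx+\iint_{y<x}\big(F_1(x)\rho_2(y)+\rho_1(x)F_2(y)\big).
\]
Since $J_1\rho_2-\rho_1J_2\ge d\rho_1\rho_2$, integration in time gives $d\|\rho_1\rho_2\|_{L^1_{t,x}}\le E(\rho_1)E(\rho_2)$.
\end{proof}

The flux of $|v|^2$ is nonlocal. We handle this with Rubio de Francia's iteration.

\begin{lemma}\label{lem:maj}
Let $0\le\sigma\in C(I;L^1)$ and $\sigma_t+J_x=F$. Suppose that $|J-c\sigma|\le\kappa*\sigma$, where $c\in\R$ and $\kappa$ is a positive measure on $\R$ of mass at most $\delta$. Then
\[
\|\sqrt\sigma\|^2_{[c-2\delta,c+2\delta]}\le2\big(\|\sigma\|_{L^\infty_tL^1_x}+\|F\|_{L^1_{t,x}}\big).
\]
\end{lemma}

\begin{proof}
The measure $G=\sum_{n\ge0}(2\delta)^{-n}\kappa^{*n}$ has mass at most $2$, dominates the Dirac mass, and satisfies $\kappa*G\le2\delta G$. Hence $\rho=G*\sigma\ge\sigma$ is a density with source $G*F$, and its flux obeys $|G*J-c\rho|\le2\delta\rho$.
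\end{proof}

Suppose that $v\in L^2$ has spectrum in a bounded interval on which $\omega'=c+\hat\nu$, with $\nu\in L^1$. From $\omega(\xi)-\omega(\eta)=(\xi-\eta)\int_0^1\omega'(\theta\xi+(1-\theta)\eta)\,d\theta$ we obtain
\begin{equation}\label{flux}
\begin{gathered}
2\operatorname{Re}(\bar vLv)=\partial_x(c|v|^2+\jj),\\
\jj(x)=\int_0^1\!\!\int\nu(h)\,v(x-\theta h)\,\bar v(x+(1-\theta)h)\,dh\,d\theta .
\end{gathered}
\end{equation}
By the inequality $2|ab|\le|a|^2+|b|^2$, we have $|\jj|\le\kappa*|v|^2$ for a positive measure $\kappa$ of mass $\|\nu\|_{L^1}$. Let $\psi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. We use \eqref{flux} in two situations.
\begin{itemize}
\item On $[N/r,rN]$ take $c=\omega'(N)$ and $\hat\nu=(\omega'-c)\,\psi\big(\frac{\xi-N}{(r-1)N}\big)$. By rescaling, $\|\nu\|_{L^1}\le C(r-1)N^\alpha$ with $C$ independent of $r$. We fix $r$ so that $\|\nu\|_{L^1}\le N^\alpha/400$.
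\item On $[-rN,rN]$ take $c=0$ and $\hat\nu=\omega'\psi(\xi/2N)$. Since $|\xi|^\alpha\psi\in H^1$, we have $\|\nu\|_{L^1}\le C_1N^\alpha$ for some $C_1\ge2$.
\end{itemize}
Set $C_0=2C_1+2$, fix $\epsilon\in\D$ with $\epsilon\le(100C_0)^{-1}$, and define
\[
\Gamma_N:=\Big[\omega'(N)-\frac{N^\alpha}{100},\ \omega'(N)+\frac{N^\alpha}{100}\Big],\qquad \Gamma_N^\flat:=[-C_0N^\alpha,C_0N^\alpha].
\]
Since $\omega'(N)=(\alpha+1)N^\alpha$, we have $\Gamma_M\subset\Gamma_N^\flat$ for $M\le N$. Lemma \ref{lem:bil} gives
\begin{equation}\label{bil}
\|vw\|_{L^2_{t,x}}\lesssim N^{-\frac\alpha2}\|v\|_{\Gamma_N}\cdot
\begin{cases}\|w\|_{\Gamma_M},&M\le0.9N,\\ \|w\|_{\Gamma_M^\flat},&M\le5\epsilon N.\end{cases}
\end{equation}
For arbitrary measurable functions, put
\[
\|v\|_{X_N}:=\|v\|_{\Gamma_N}+N^{\frac{\alpha-1}6}\|v\|_{L^6_{t,x}},\qquad
\|f\|_{Y_N}:=\sup_{\|z\|_{X_N}\le1}\iint|fz|\ \le\ \|f\|_{L^1_tL^2_x}.
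\]

\begin{lemma}\label{lem:lin}
Let $v\in C(I;L^2)$ be real, with spectrum in $\Omega_N$, and let $v_t+Lv+av_x=f\in L^1_tL^2_x$. Assume that $a$ is real, has spectrum in $[-\frac N{10},\frac N{10}]$, and satisfies $\|a\|_{L^\infty}\le N^\alpha/400$ and $\|a_x\|_{L^1_tL^\infty_x}\le1$. Then for every $t_0\in I$
\begin{equation}\label{lin1}
\|v\|_{\Gamma_N}^2\lesssim\|v(t_0)\|_{L^2}^2+\iint|f|\,(\varphi_N*|v|),
\end{equation}
where $\varphi_N\ge0$ and $\|\varphi_N\|_{L^1}\lesssim1$. If $a=0$ and $t_0=\min I$, then
\begin{equation}\label{lin2}
\|v\|_{X_N}\lesssim\|v(t_0)\|_{L^2}+\|f\|_{Y_N}.
\end{equation}
\end{lemma}

\begin{proof}
Apply a smooth multiplier at scale $N$, equal to $1$ on $[N/2,2N]$ and supported in $(0,3N)$. Denote the images of $v,f$ by $v_+,f_+$. The assumption on the spectrum of $a$ gives $(\partial_t+L+a\partial_x)v_+=f_+$, and $|v|\le2|v_+|$. By \eqref{flux}, $\sigma=|v_+|^2$ satisfies
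\[
\sigma_t+\partial_x\big((\omega'(N)+a)\sigma+\jj\big)=2\operatorname{Re}(\bar v_+f_+)+a_x\sigma .
\]
Gronwall's inequality bounds $\|\sigma\|_{L^\infty_tL^1_x}$, and the $L^1$ norm of the right side, by $C(\|v(t_0)\|_{L^2}^2+\iint|v_+f_+|)$. Lemma \ref{lem:maj} with $\delta=N^\alpha/200$ yields \eqref{lin1}. In particular $\|v\|_{X_N}<\infty$.

Now let $a=0$, and let $g$ be the sharp Fourier projection of $v^5$ to $\Omega_N$. By the M. Riesz theorem, $\|g\|_{L^{6/5}}\lesssim\|v\|^5_{L^6}$. Solve $z_t+Lz=g$ with $z(\max I)=0$. By \eqref{str} and \eqref{lin1}, $\|z\|_{X_N}\lesssim N^{-\frac{\alpha-1}6}\|v\|_{L^6}^5$. Since
\[
\|v\|_{L^6}^6=\iint vg=-\int v(t_0)z(t_0)-\iint fz,
\]
the $L^6$ part of \eqref{lin2} follows. The rest follows from \eqref{lin1}, whose last term is $O(\|f\|_{Y_N}\|v\|_{X_N})$.
\end{proof}

\subsection{Resolution spaces}\label{sec:spaces}

We use three families of weights:
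\begin{enumerate}
\item[(W1)] $m(N)=\langle N\rangle^{s_*}+\vartheta\langle N\rangle^s$, with $s\ge s_*$ and $0\le\vartheta\le1$;
\item[(W2)] $m(N)=N^{s_3}$, when $\alpha\ge\frac32$;
\item[(W3)] $m(N)=m_K(N):=\min\{1,(N/K)^s\}$, when $\alpha>\frac32$, $s_3<s<0$ and $K\ge1$.
\end{enumerate}
All estimates are uniform in $\vartheta$ and $K$. Put $m_\flat(N):=\inf_{M\le N}m(M)$. In each case
\begin{equation}\label{weights}
m(N)\ge\langle N\rangle^{s_*},\qquad m(1)\lesssim1,\qquad m(N)\lesssim(M/N)^{1/2}m(M)\quad\text{for }M\ge N/100,
\end{equation}
and the last inequality also holds for $m_\flat$. If $\alpha<\frac32$, then $m_\flat\sim1$. If $\alpha\ge\frac32$, then $m_\flat(N)\ge\langle N\rangle^{s_3}$. For (W2) and (W3), $m_\flat=m$.

Let $H_m$ be the Sobolev space with norm $\|f\|_m^2=\sum_Nm(N)^2\|P_Nf\|_{L^2}^2$. Define
\begin{gather*}
c_N(u):=\|P_Nu\|_{X_N},\qquad b_N(u):=\|P_{\le N}u\|_{\Gamma_N^\flat},\\
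\|u\|_{X^m(I)}:=\Big(\sum_Nm(N)^2c_N(u)^2\Big)^{1/2}+\sup_Nm_\flat(N)b_N(u).
\end{gather*}
By \eqref{props}, the real functions $u\in C(I;H_m)$ of finite norm form a Banach space $X^m(I)$. In Theorem \ref{thm:lwp}, $m$ is (W1) with $\vartheta=1$ if $\mathcal H=H^s$, and (W2) if $\mathcal H=\dot H^{s_3}$. Since $b_N\le\sum_{M\le N}c_M$,
\begin{equation}\label{ell1}
\|u\|_{X^m}\le\Big(\sum_Nm(N)^2c_N(u)^2\Big)^{1/2}+\sum_Nm_\flat(N)c_N(u).
\end{equation}
Lemma \ref{lem:maj} and \eqref{flux} give $b_N(V(t)f)\lesssim\|P_{\le N}f\|_{L^2}$. Together with \eqref{lin2}, this shows that
\begin{equation}\label{free}
\|V(t)f\|_{X^m(I)}\lesssim\|f\|_m .
\end{equation}

\begin{remark}
The nonlinearity is an ordinary product. Lemma \ref{lem:bil}, applied with the stationary density $\mathbf 1_{[x_0,x_0+1]}$, bounds $P_Nu$ in $L^2(I\times[x_0,x_0+1])$ by $CN^{-\alpha/2}c_N(u)$. Interpolation with $L^6$ gives the bound $CN^{-(2\alpha-1)/8}c_N(u)$ in $L^4$. Since $s_*+\frac{2\alpha-1}8>0$, the series $\sum_NP_Nu$ converges absolutely in uniformly local $L^4$ when $u\in X^m(I)$; for $N\le1$ use Bernstein's inequality. This justifies the expansions below. It also shows that the distributional and Duhamel forms of \eqref{eq} are equivalent in $X^m(I)$.
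\end{remark}

\section{Well-posedness theory for $k=3$}\label{sec:wp}

We begin with the nonlinear estimates. Call $v$ an \emph{$N$-block of size $c$} if $\|v\|_{X_N}+N^{-1/2}\|v\|_{L^\infty}\lesssim c$. Call it \emph{$N$-low of size $c$} if $\|v\|_{\Gamma_N^\flat}+N^{-1/2}\|v\|_{L^\infty}\lesssim c$. In both cases $N$ is its \emph{label}. By Bernstein's inequality, $P_Nu$ is an $N$-block of size $c_N(u)$, and $P_{\le N}u$ is $N$-low of size $b_N(u)$. Both notions are preserved by $v\mapsto|\varphi|*|v|$ when $\|\varphi\|_{L^1}\lesssim1$.

\begin{lemma}\label{lem:five}
Let $n_1\ge\dots\ge n_5$, and let $v_1,\dots,v_5$ have size $1$. Suppose that each $v_j$ is either an $n_j$-block, or is $n_j$-low with $n_j\le\epsilon n_1$. Suppose also that there are numbers $\xi_j$ with $|\xi_1+\dots+\xi_5|\le n_1/100$, where $\xi_j\in\Omega_{n_j}$ for the blocks and $|\xi_j|\le rn_j$ for the other functions. Then $n_2\ge n_1/5$ and
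\[
\iint|v_1v_2v_3v_4v_5|\lesssim
\begin{cases}n_1^{-\alpha}n_5^{1/2}&\text{if }n_4\le n_1/100,\\ n_1^{1/2-\alpha}&\text{in all cases.}\end{cases}
\]
\end{lemma}

\begin{proof}
The first claim follows from $n_1/r\le4rn_2+n_1/100$. In particular, $v_1$ and $v_2$ are blocks.

\textbf{Case 1.} $n_4\le n_1/100$. We claim that $n_3\le0.9n_1$. Otherwise, for any choice of signs, $|\xi_1+\xi_2+\xi_3|\ge(1.8/r-r)n_1>0.7n_1$, which is impossible. Hence \eqref{bil} applies to the pairs $(v_1,v_3)$ and $(v_2,v_4)$, and the integral is at most
\[
\|v_1v_3\|_{L^2}\|v_2v_4\|_{L^2}\|v_5\|_{L^\infty}\lesssim n_1^{-\alpha}n_5^{1/2}.
\]

\textbf{Case 2.} $n_4>n_1/100$. Then $v_1,\dots,v_4$ are blocks. If $v_5$ is also a block, then three of the $\xi_j$ have the same sign, so $3n_5/r\le2rn_1+n_1/100$ and $n_5\le0.7n_1$. Thus \eqref{bil} applies to $(v_1,v_5)$ whether $v_5$ is a block or low. The integral is at most
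\[
\|v_1v_5\|_{L^2}\|v_2\|_{L^6}\|v_3\|_{L^6}\|v_4\|_{L^6}\lesssim n_1^{-\frac\alpha2}n_1^{\frac{1-\alpha}2}.\qedhere
\]
\end{proof}

Define
\[
\B(u_1,u_2,u_3,u_4)(t):=-\frac\mu4\int_0^tV(t-t')\,\partial_x(u_1u_2u_3u_4)(t')\,dt'
\]
and $\B(u):=\B(u,u,u,u)$. Then \eqref{eq} reads $u=V(t)u_0+\B(u)$.

\begin{proposition}\label{prop:multi}
Let $I=[0,T]$. Assume that $T\le1$, or that $\alpha<\frac32$, or that $m$ is (W2). Then
\[
\|\B(u_1,u_2,u_3,u_4)\|_{X^m(I)}\lesssim\prod_{j=1}^4\|u_j\|_{X^m(I)} .
\]
For fixed $u_j\in X^m(I)$, the norm of $\B(u_1,u_2,u_3,u_4)$ in $X^m([0,T'])$ tends to $0$ as $T'\to0$.
\end{proposition}

\begin{proof}
Normalize $\|u_j\|_{X^m}=1$, and put $c_M=\sum_jc_M(u_j)$ and $b_M=\sum_jb_M(u_j)$. Let
\begin{gather*}
\tilde c_M=\sum_{M/100\le M'\le100M}c_{M'},\qquad \beta_M=M^{\frac{1-\alpha}3}\sum_{M'\le M}(M')^{1/6}c_{M'},\\
\tau_M=\min\{1,TM^{1+\alpha}\},\qquad \Theta_M=\tau_M\big(\beta_M^3+M^{\frac32-\alpha}\,\tilde c_M^{\,2}\,b_{\epsilon M}\big).
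\end{gather*}

\textbf{Step 1.} We show that
\begin{equation}\label{dyadic}
c_N(\B(u_1,\dots,u_4))\lesssim\sum_{M\ge N/5}\frac NM\,\Theta_M\,\tilde c_M .
\end{equation}
Expand each $u_j$ into blocks. By \eqref{lin2}, we must estimate $\|P_N\partial_xF\|_{Y_N}$ for each resulting product $F$. Let $\varphi$ be the kernel of $N^{-1}P_N\partial_x$, so that $\|\varphi\|_{L^1}\lesssim1$ and $\|\varphi\|_{L^2}\lesssim N^{1/2}$. If $\|z\|_{X_N}\le1$, then
\begin{equation}\label{dual}
\iint|P_N\partial_xF|\,|z|\le N\iint|F|\,\tilde z,\qquad \tilde z(x)=\int|\varphi(h)|\,|z(x+h)|\,dh,
\end{equation}
and $\tilde z$ is an $N$-block of size $1$. Moreover, $P_NF=0$ unless the frequency condition of Lemma \ref{lem:five} holds for $\tilde z$ and the four factors of $F$.

Call a product \emph{exceptional} if one of its labels is at most $\epsilon N$ and the other three lie in $[N/100,100N]$. In the exceptional products we first sum over the small label, which produces the factor $P_{\le\epsilon N}u_j$. By Lemma \ref{lem:five} they contribute $O(N^{3/2-\alpha}\tilde c_N^{\,3}b_{\epsilon N})$. Using instead the $L^1_tL^2_x$ norm and Bernstein's inequality, we get the same bound multiplied by $TN^{1+\alpha}$. Their contribution is thus $O(\Theta_N\tilde c_N)$.

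Consider a product that is not exceptional, with labels $M_1\ge M_2\ge M_3\ge M_4$. Let $n_1\ge\dots\ge n_5$ be these labels together with $N$. Then $M_1\ge n_1/5\ge N/5$. We claim that
\[
\|P_N\partial_xF\|_{Y_N}\lesssim NM_1^{-\alpha}M_4^{1/2}\prod_jc_{M_j}.
\]
If $n_4\le n_1/100$, this follows from Lemma \ref{lem:five}, since $n_5\le M_4$. If $n_4>n_1/100$, it is enough to see that $M_4\gtrsim n_1$. Either $M_4>n_1/100$, or else $N,M_1,M_2,M_3$ all lie in $(n_1/100,n_1]$. In the second case $M_4>\epsilon N$, because the product is not exceptional. The claim is proved.

The $L^1_tL^2_x$ norm gives the alternative bound $CTN(M_2M_3M_4)^{1/2}\prod_jc_{M_j}$. Together, the two bounds give
\[
\|P_N\partial_xF\|_{Y_N}\lesssim\tau_{M_1}NM_1^{-\alpha}(M_2M_3M_4)^{1/6}\prod_jc_{M_j}.
\]
Summing over $M_2,M_3,M_4\le M_1=M$ yields $\frac NM\tau_M\beta_M^3c_M$. This proves \eqref{dyadic}.

\textbf{Step 2.} We show that
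\begin{equation}\label{theta}
\sup_M\Theta_M+\sum_Mm_\flat(M)\,\Theta_M\,\tilde c_M\lesssim1 .
\end{equation}
Note that $\frac32-\alpha=3s_3$ and
\[
\beta_M=\sum_{M'\le M}(M'/M)^{\frac{\alpha-1}3}(M')^{s_3}c_{M'}.
\]

If $\alpha<\frac32$, then $b_M\lesssim1$ and $c_M\lesssim\langle M\rangle^{-s_*}\le M^{-s_3}\min\{M,M^{-1}\}^{s_3/2}$. Hence $\beta_M\lesssim\min\{1,M^{s_3/2}\}$. Since $3s_3=2s_*$, we get $\Theta_M\lesssim\min\{1,M^{s_*}\}$, and \eqref{theta} follows.

If $\alpha\ge\frac32$, it suffices by Cauchy-Schwarz to prove $\|\Theta\|_{\ell^2}\lesssim1$. For (W2), $M^{s_3}c_M$ is bounded in $\ell^2$ and $b_M\lesssim M^{-s_3}$. So $\beta$ is bounded in $\ell^2$ by Young's inequality, and the second term in $\Theta_M$ is $O((M^{s_3}\tilde c_M)^2)$. For (W1) and (W3) we have $T\le1$. The same argument applies to $M\ge1$, since the terms $M'<1$ add only $O(M^{(1-\alpha)/3})$ to $\beta_M$. For $M<1$ we have $\Theta_M\lesssim M^{1+\alpha}M^{3/2-\alpha}=M^{5/2}$.

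\textbf{Step 3.} By \eqref{ell1}, \eqref{dyadic}, \eqref{weights} and Schur's test,
\[
\|\B(u_1,\dots,u_4)\|_{X^m}\lesssim\Big(\sum_M\big(m(M)\Theta_M\tilde c_M\big)^2\Big)^{1/2}+\sum_Mm_\flat(M)\Theta_M\tilde c_M\lesssim1 .
\]
When $T$ decreases to $0$, $c_M$ and $b_M$ do not increase, and each $\tau_M$ tends to $0$. The last assertion follows by dominated convergence.
\end{proof}

\subsection{Small data}

\begin{proof}[Proof of Theorem \ref{thm:small}]
In case 1 take the weight (W2). In case 2 take $m(N)=\langle N\rangle^{s_*}$. The product $\|u_0\|_{L^2}\|u_0\|^2_{\dot H^{s_*}}$ is invariant under scaling, so we may rescale to make the two norms equal. In both cases $\|u_0\|_m$ is then small.

By \eqref{free} and Proposition \ref{prop:multi}, the map $u\mapsto V(t)u_0+\B(u)$ is a contraction on a ball of radius $C\|u_0\|_m$ in $X^m([0,T])$, for every $T$. We obtain a global solution which satisfies, uniformly in $T$,
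\begin{equation}\label{expansion}
\|u\|_{X^m}\lesssim\|u_0\|_m,\qquad \|u-V(t)u_0-\B(V(t)u_0)\|_{X^m}\lesssim\|u_0\|_m^7 .
\end{equation}

To prove scattering, replace $c_M$ and $b_M$ by their suprema over $T$. These obey the same bounds, by monotone convergence. For each product $F$ in Step 1 above, \eqref{lin2} gives
\[
\Big\|\int_{t_1}^{t_2}V(-t)P_N\partial_xF\,dt\Big\|_{L^2}\lesssim\|P_N\partial_xF\|_{Y_N([t_1,t_2])}.
\]
The right side is bounded, uniformly in $t_1,t_2$, by the majorant found in Step 1 with $\tau_M=1$. It also tends to $0$ as $t_1\to\infty$. Indeed, in both cases of Lemma \ref{lem:five} one factor is the $L^2_{t,x}$ or $L^6_{t,x}$ norm of a function that does not involve $z$, and this norm is finite on $[0,\infty)\times\R$. By dominated convergence, $V(-t)u(t)$ is Cauchy in $H_m$ as $t\to\infty$.
\end{proof}

\subsection{Large data}

Let $A,R\ge1$, with $R\in\D$ and $\|u_0\|_m\le A$. Put
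\[
\phi:=V(t)P_{\le R}u_0,\qquad a:=\mu\phi^3,\qquad \T w:=4\B(\phi,\phi,\phi,w)=-\int_0^tV(t-t')\partial_x(aw)\,dt'.
\]
When $\alpha=1$, our bound for $\T$ does not become small on short intervals. We invert $1-\T$ by treating $a$ as a transport coefficient.

\begin{lemma}\label{lem:inv}
There is $T_0=T_0(A,R)\in(0,1]$ such that, for $T\le T_0$, the operator $1-\T$ is invertible on $X^m([0,T])$ and $\|(1-\T)^{-1}\|\lesssim A^6$. Moreover, $\|\T\phi\|_{X^m}\le C(A,R)\,T$.
\end{lemma}

\begin{proof}
We have $\|a\|_{L^\infty}+\|a_x\|_{L^\infty}\le C(A,R)$. Let $R'\ge100R$ be chosen below. If $N\le R'$, only frequencies $|\xi|\le2R'$ of $w$ contribute to $P_N(aw)$. The $L^1_tL^2_x$ bound then gives
\begin{equation}\label{Tlow}
c_N(\T w)\le C(A,R')\,TN\|w\|_{X^m},\qquad N\le R'.
\end{equation}
Since $\sum_{N\le R'}Nm(N)\le C(R')$, these frequencies contribute at most $C(A,R')T\|w\|_{X^m}$ to \eqref{ell1}. As $\T\phi$ has no other frequencies, the last assertion follows.

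If $N>R'$, only the blocks $P_Mw$ with $N/2\le M\le2N$ contribute. Put
\[
e_N(w)=\sum_{N/2\le M\le2N}\|P_Mw\|_{\Gamma_M},\qquad \Lambda=\sum_MM^{1/6}c_M(\phi).
\]
Use \eqref{dual} and expand $\phi^3$ into blocks. Place the block of lowest frequency in $L^\infty$, and pair the other two with $P_Mw$ and $\tilde z$ by \eqref{bil}. This gives, for every $z$,
\begin{equation}\label{Thigh}
\iint|P_N\partial_x(aw)|\,|z|\lesssim\Lambda^3N^{1-\alpha}e_N(w)\|z\|_{\Gamma_N},\qquad N>R'.
\end{equation}

\textbf{Case 1.} $\alpha>1$. Since $\Lambda\le C(A,R)$, estimates \eqref{lin2}, \eqref{ell1}, \eqref{Tlow} and \eqref{Thigh} give
\[
\|\T\|\le C(A,R)(R')^{1-\alpha}+C(A,R')T .
\]
Choosing first $R'$ and then $T_0$, we get $\|\T\|\le\frac12$.

\textbf{Case 2.} $\alpha=1$. Now $m(N)\ge\langle N\rangle^{1/4}$ and $m_\flat\sim1$. Hence $\Lambda\lesssim A$ independently of $R$, and the part $N>R'$ of the second sum in \eqref{ell1} is controlled by the first sum. Writing $[w]^2=\sum_Nm(N)^2\|P_Nw\|^2_{\Gamma_N}$, we obtain
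\begin{equation}\label{Tboth}
\|\T w\|_{X^m}\le CA^3[w]+C(A,R')T\|w\|_{X^m}.
\end{equation}
Choose $R'\ge400\|a\|_{L^\infty}$ and $T_0\|a_x\|_{L^\infty}\le1$, using the bound $C(A,R)$ for these norms. Given $w\in X^m$ and $\theta\in[0,1]$, put $v=\theta\T w$ and $g=w-v$. Then $v(0)=0$, and for $N>R'$
\[
(\partial_t+L+\theta a\partial_x)P_Nv=-\theta P_N\partial_x(ag)-\theta[P_N\partial_x,a]v .
\]
The kernel of $P_N\partial_x$ has first absolute moment $O(1)$. So the commutator term is $O(\|a_x\|_{L^\infty}e_N(v))$ in $L^\infty_tL^2_x$. By \eqref{lin1} and \eqref{Thigh},
\[
\|P_Nv\|_{\Gamma_N}\le CA^3e_N(g)+C(A,R)\,Te_N(v),\qquad N>R'.
\]
We combine this with \eqref{Tlow} and with the bound $\|v\|_{X^m}\lesssim A^3\|w\|_{X^m}$ from Proposition \ref{prop:multi}. The result is
\[
[w]\le[g]+[v]\le CA^3\|g\|_{X^m}+C(A,R')T\|w\|_{X^m}.
\]
By \eqref{Tboth}, for $T_0$ small we conclude that $\|w\|_{X^m}\lesssim A^6\|(1-\theta\T)w\|_{X^m}$, uniformly in $\theta\in[0,1]$. The method of continuity finishes the proof.
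\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
Let $\eta=c_0A^{-14}$ with $c_0$ small, and choose $R$ so that $\|u_0-P_{\le R}u_0\|_m\le\eta$. For data $v_0$ with $\|v_0-u_0\|_m\le\eta$, we look for a solution $\phi+w$. The equation becomes
\begin{multline*}
w=(1-\T)^{-1}\Big[V(t)(v_0-\phi(0))+\tfrac14\T\phi\\
+6\B(\phi,\phi,w,w)+4\B(\phi,w,w,w)+\B(w)\Big].
\end{multline*}
Take $T=T(A,R)\le T_0$ so small that $\|\T\phi\|_{X^m}\le\eta$. By Proposition \ref{prop:multi} and Lemma \ref{lem:inv}, the right side has Lipschitz constant $O(A^{14}\eta)$ on the ball $\|w\|_{X^m}\le CA^6\eta$. It is therefore a contraction of this ball, and the same holds on every shorter interval. It is also polynomial in $(v_0,w)$, so the fixed point is a Lipschitz and real analytic function of $v_0$.

Let $\tilde u\in X^m([0,T])$ be any solution with datum $u_0$. The last assertion of Proposition \ref{prop:multi} shows that $\tilde u-\phi$ lies in the above ball on a short interval $[0,T']$. Hence $\tilde u=u$ there. Repeating the argument from the last time up to which they agree gives uniqueness on $[0,T]$.

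Finally, let $u_0\in H^s$ with $s>s_*$. Use (W1) with $\vartheta>0$ so small that $\vartheta\|u_0\|_{H^s}\ll\eta$; this changes only the norm of $X^m$, not the space. Then $A$ and $R$ are determined by the $H^{s_*}$ norm of $u_0$ and by the rate at which $P_{\le R}u_0\to u_0$ in $H^{s_*}$. These are uniform on bounded subsets of $H^s$, so $T$ depends only on $\|u_0\|_{H^s}$. They are also uniform on compact subsets of $H^{s_*}$, such as the orbit of a solution over $[0,T]$. Finitely many iterations, together with uniqueness for $m=\langle N\rangle^{s_*}$, give the persistence of regularity.
\end{proof}

\section{Global theory for negative indices}\label{sec:global}

In this section $\alpha>\frac32$, $s_3<s<0$, and $\gamma:=\alpha-\frac32=-3s_3>0$. We use the weight $m=m_K$ with $K\in\D$ large. Let $u$ be a solution with $H^\infty$ datum. It is global and smooth, by Theorem \ref{thm:lwp} and conservation of mass. By \eqref{free}, Proposition \ref{prop:multi} and uniqueness, there is $\delta\in(0,1]$, independent of $K$, such that
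\begin{equation}\label{unit}
\|u(t_0)\|_m\le\delta\quad\Longrightarrow\quad\|u\|_{X^m([t_0,t_0+1])}\le1 .
\end{equation}
For $Q\in\D$ with $Q\le K$, define, with all norms taken on $I$,
\[
S_Q(I):=b_Q(u)+\sup_{M>Q}m(M)c_M(u).
\]
No dispersive norm of the frequencies below $Q$ appears here. By \eqref{props}, $S_Q$ is subadditive in $I$. Fix $q\in\D$ with $q\ge20/\epsilon$. The next lemma gains a power of $K$ at the cost of replacing $Q$ by $qQ$.

\begin{lemma}\label{lem:step}
Let $Q'=qQ\le K$, and suppose that $K$ is large in terms of $K/Q$. Assume that $\|u(t)\|_m\le1$ on $I=[t_0,t_1]$, and put $S=S_Q(I)$. Then, with constants depending on $K/Q$,
\begin{align}
m(N)\|P_N\partial_x(u^4)\|_{Y_N}&\lesssim K^{-\gamma}(N/K)^{-3(s-s_3)}S^4,&&N>Q',\label{stephigh}\\
\big|\,\|P_{\le Q'}u(t)\|_{L^2}^2-\|P_{\le Q'}u(t_0)\|_{L^2}^2\big|&\lesssim K^{-\gamma}S^5,&&t\in I,\label{stepmass}\\
S_{Q'}(I)&\lesssim1+K^{-\gamma}S^5.\label{stepS}
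\end{align}
\end{lemma}

\begin{proof}
Split $u$ into the pieces $P_{\le Q}u$, which is $Q$-low, and $P_Mu$ with $M>Q$. For $M\ge Q$ we have $m(M)\sim(M/K)^s$. Hence the sizes of the pieces with label at most $M$ add up to $O((M/K)^{-s}S)$. Note also that $\frac12-\alpha-4s<0$, because $s>-\frac16$.

\textbf{High frequencies.} Let $N>Q'$. Then $Q\le\epsilon N$, so \eqref{dual} and Lemma \ref{lem:five} apply to every product of four pieces. Grouping the products by their largest label $M$, we get
\[
\|P_N\partial_x(u^4)\|_{Y_N}\lesssim N\sum_{M\ge N/5}M^{\frac12-\alpha}(M/K)^{-4s}S^4\lesssim N^{-\gamma}(N/K)^{-4s}S^4 .
\]
This is \eqref{stephigh}. By \eqref{lin2}, it implies $m(N)c_N(u)\lesssim1+K^{-\gamma}S^4$ for $N>Q'$.

\textbf{Low frequencies.} Choose $Q''\in\D\cap[Q'/11,Q'/10]$, so that $Q\le\epsilon Q''$. Put
\[
v=P_{\le Q'}u,\qquad \ul=P_{\le Q''}u=P_{\le Q''}v .
\]
Let $\Psi(x)=Q'\Psi_1(Q'x)$, where $\int\Psi_1=1$, $\Psi_1\gtrsim\langle x\rangle^{-2}$, and $\Psi_1$ has spectrum in $[-\frac1{2000},\frac1{2000}]$. For instance, normalize $\psi_0^2*\langle\cdot\rangle^{-2}$, with $\psi_0\ne0$ a real Schwartz function of small spectrum. Set $\sigma=\Psi*v^2$. Since $v$ is reproduced by a Schwartz kernel at scale $1/Q'$, Cauchy-Schwarz gives $v^2\lesssim\sigma$.

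We have $P_{\le Q'}(\ul^4)=\ul^4$ and $\ul\,\partial_x(\ul^4)=\frac45\partial_x(\ul^5)$. By \eqref{flux} on $[-rQ',rQ']$,
\begin{gather*}
\sigma_t+\partial_x\Big[\Psi*\Big(\jj+\frac{2\mu}5\ul^5\Big)\Big]=F,\\
F=-\frac\mu2\,\Psi*\big(v\,\partial_xP_{\le Q'}(u^4)-\ul\,\partial_xP_{\le Q'}(\ul^4)\big).
\end{gather*}

We first bound the source. Expanding into pieces, $F$ is a sum of terms
\[
-\frac\mu2\,\Psi*\big(v_0\,\partial_xP_{\le Q'}(v_1v_2v_3v_4)\big),
\]
in which $v_0$ has label at most $Q'$ and the largest of the five labels is some $M>Q''$. Because of the spectrum of $\Psi$, such a term vanishes unless the five frequencies can have a sum of modulus at most $Q'/2000\le M/100$. In the $L^1$ norm we may drop $\Psi$, and move the kernel of $\partial_xP_{\le Q'}$ onto $v_0$ as in \eqref{dual}. Lemma \ref{lem:five} then gives
\[
\|F\|_{L^1_{t,x}}\lesssim Q'S\sum_{M>Q''}M^{\frac12-\alpha}(M/K)^{-4s}S^4\lesssim K^{-\gamma}S^5 .
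\]
Since $\int\sigma=\|v\|_{L^2}^2$, this proves \eqref{stepmass}.

We now bound the flux. We have $|\Psi*\jj|\le\kappa*\sigma$, where $\kappa$ has mass at most $C_1(Q')^\alpha$. Since $\ul=P_{\le Q''}v$, we have $\ul^2\le\kappa'*v^2$, where $\kappa'$ has mass $O(1)$. Since $\|v(t)\|_{L^2}\lesssim1$, Bernstein's inequality gives
\[
|\Psi*\ul^5|\le\|\ul\|_{L^\infty}^3\,\kappa'*\sigma\lesssim(Q')^{3/2}\,\kappa'*\sigma .
\]
As $\alpha>\frac32$ and $Q'$ is large, the whole flux is bounded by the convolution of $\sigma$ with a measure of mass at most $(C_1+1)(Q')^\alpha$. By Lemma \ref{lem:maj} and the definition of $C_0$,
\[
b_{Q'}(u)^2\lesssim\|\sqrt\sigma\|^2_{\Gamma^\flat_{Q'}}\lesssim1+K^{-\gamma}S^5 .
\]
Together with the bound for the high frequencies, this proves \eqref{stepS}.
\end{proof}

\begin{proposition}\label{prop:long}
There is $\delta'>0$ such that, for every $B>0$ and every $K\in\D$ with $K\ge K(B)$,
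\[
\|u(0)\|_m\le\delta'\quad\Longrightarrow\quad\sup_{0\le t\le K^B}\|u(t)\|_m\le\delta .
\]
\end{proposition}

\begin{proof}
By continuity, it suffices to assume that $\|u(t)\|_m\le\delta$ on an interval $[0,T]$ with $T\le K^B$, and to improve this bound to $\delta/2$. Put
\[
n=\lfloor K^{\gamma/5}\rfloor,\qquad j_0=\lceil10B/\gamma\rceil,\qquad Q_j=q^{j-j_0-1}K .
\]
For large $K$ we have $n\ge K^{\gamma/10}$, so $n^{j_0}\ge K^B$. The ratios $K/Q_j$ depend only on $B$. We claim that, for $0\le j\le j_0$,
\begin{equation}\label{induct}
S_{Q_j}(I)\le C_{B,j}\qquad\text{whenever }I\subset[0,T]\text{ and }|I|\le n^j,
\end{equation}
with $C_{B,j}$ independent of $K$. For $j=0$ this is \eqref{unit}, since $m_\flat(Q_0)=1$. Suppose that it holds for some $j<j_0$, and let $|I|\le n^{j+1}$. Splitting $I$ into $n$ equal parts gives $S_{Q_j}(I)\le nC_{B,j}$. Since $n^5\le K^\gamma$, estimate \eqref{stepS} gives $S_{Q_{j+1}}(I)\lesssim_B1+C_{B,j}^5$. This proves \eqref{induct}.

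In particular, $S_{Q_{j_0}}([0,T])\lesssim_B1$. Apply \eqref{stephigh} and \eqref{stepmass} with $Q'=K$, and use \eqref{lin2}. Since $s>s_3$, the sum over $N>K$ converges, and for $t\in[0,T]$
\[
\|u(t)\|_m^2\sim\|P_{\le K}u(t)\|_{L^2}^2+\sum_{N>K}m(N)^2\|P_Nu(t)\|_{L^2}^2\le C\|u(0)\|_m^2+C_BK^{-\gamma}.
\]
Here $C$ and the constants in $\sim$ do not depend on $B$. We conclude by taking $\delta'$ small and then $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
First let $u_0\in H^\infty$ and $T>0$. For $\lambda\ge1$ we have
\begin{gather*}
\|u^{1/\lambda}(\lambda^{1+\alpha}t)\|_{m_K}\sim\lambda^{s_3}\|u(t)\|_{m_{\lambda K}},\\
\|f\|_{H^s}\lesssim\|f\|_{m_{\lambda K}}\lesssim(\lambda K)^{-s}\|f\|_{H^s}.
\end{gather*}
Let $p=-s/(s-s_3)>0$ and $\lambda=C_2K^p$, with $C_2$ large in terms of $\|u_0\|_{H^s}$. Then $\|u^{1/\lambda}(0)\|_{m_K}\le\delta'$.

Given $D>0$, take $B=(1+\alpha)p+D$. Choose $K\ge K(B)$ with $K^D\ge C_2^{1+\alpha}T$ and $K\lesssim_{D,C_2}(1+T)^{1/D}$. Then $\lambda^{1+\alpha}T\le K^B$, and Proposition \ref{prop:long}, applied to $u^{1/\lambda}$, gives
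\[
\sup_{0\le t\le T}\|u(t)\|_{H^s}\lesssim\lambda^{-s_3}\lesssim_{D,C_2}(1+T)^{|s_3|p/D}.
\]
Since $D$ is arbitrary, this is the stated bound.

Now let $u_0\in H^s$. On compact subintervals of its lifespan, the solution is a limit of smooth solutions in $C_tH^s$, so it obeys the same bound. The local existence time depends only on the $H^s$ norm. Hence the solution is global.
\end{proof}

\section{Failure of uniform continuity}\label{sec:ill}

The obstruction is a cubic self-interaction of a wave packet, whose coefficient is a small low-frequency wave.

\begin{proof}[Proof of Theorem \ref{thm:ill}]
Let $\lambda\to\infty$, and put
\[
K=\lambda^{\frac{s-s_3}{s_*-s}}\ge1,\qquad M=\lambda^{-1},\qquad \Delta=(KM)^{1/2},\qquad t_*=\frac{c}{K^\alpha M},
\]
where $c>0$ is a small constant. Then $M\ll\Delta\ll K$. Define real functions $h,\ell\in H^\infty$ by
\[
\hat h=K^{-s_*}\Delta^{-1/2}\,\mathbf 1_{\{||\xi|-K|\le\Delta\}},\qquad \hat\ell=M^{-1/2}\,\mathbf 1_{[-M,M]} .
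\]
Both have $H^{s_*}$ norm comparable to $1$. Let $u$ and $\tilde u$ be the solutions with data $\delta(h+\ell)$ and $\delta h$. For small $\delta$ they are global and smooth, and they satisfy \eqref{expansion} with $m(N)=\langle N\rangle^{s_*}$.

Let $\mathcal E=[K-\Delta/2,K+\Delta/2]$ and $W=\B(V(t)(h+\ell))-\B(V(t)h)$. For $\xi\in\mathcal E$, only the terms with one or three factors $h$ contribute to $\widehat W(t_*,\xi)$. Up to a constant and a unimodular factor, $\widehat W(t_*,\xi)$ equals
\[
\xi\int_0^{t_*}\!\!\int_{\xi_1+\dots+\xi_4=\xi}e^{it\Phi}\big(\hat h(\xi_1)\hat h(\xi_2)\hat h(\xi_3)+\hat h(\xi_1)\hat\ell(\xi_2)\hat\ell(\xi_3)\big)\hat\ell(\xi_4)\,d\xi_1\,d\xi_2\,d\xi_3\,dt,
\]
where $\Phi=\omega(\xi)-\sum_j\omega(\xi_j)$.

In the second term $|\Phi|\lesssim K^\alpha M$, by the mean value theorem. In the first term, two of $\xi_1,\xi_2,\xi_3$ are near $K$ and the other is near $-K$. A Taylor expansion at $\pm K$ gives
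\[
\Phi=\omega'(K)\xi_4-\omega(\xi_4)+O(K^{\alpha-1}\Delta^2)=O(K^\alpha M).
\]
So for small $c$ we have $\cos(t\Phi)\ge\frac12$ on the whole domain of integration, and there is no cancellation. Keep only the part of the first term where $|\xi_1-K|\le\Delta/8$ and $|\xi_2-K|\le\Delta/8$. There $|\xi_3+K|\le\Delta$ holds automatically, and we obtain
\[
|\widehat W(t_*,\xi)|\gtrsim Kt_*\,(K^{-s_*}\Delta^{-1/2})^3M^{-1/2}\,\Delta^2M,\qquad \xi\in\mathcal E .
\]
Since $1-2s_*=\alpha-\frac12$,
\[
K^{s_*}\|\widehat W(t_*)\|_{L^2(\mathcal E)}\gtrsim t_*K^{1-2s_*}\Delta M^{1/2}=c .
\]
As $\hat\ell=0$ on $\mathcal E$, estimate \eqref{expansion} gives, for small $\delta$,
\begin{equation}\label{lower}
K^{s_*}\|\hat u(t_*)-\hat{\tilde u}(t_*)\|_{L^2(\mathcal E)}\ge c'\delta^4-C\delta^7\gtrsim\delta^4 .
\end{equation}

Now take $U=u^\lambda$ and $\tilde U=\tilde u^\lambda$. The rescaled packet lies at frequency $\lambda K\ge1$, and its $H^s$ norm is comparable to $\delta\lambda^{s-s_3}K^{s-s_*}=\delta$. The difference of the data has spectrum in $[-1,1]$, and its $H^s$ norm is comparable to $\delta\lambda^{-s_3}\to0$. At the time $\lambda^{-1-\alpha}t_*=c(\lambda K)^{-\alpha}\to0$, estimate \eqref{lower} gives
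\[
\|U-\tilde U\|_{\dot H^s}\gtrsim\lambda^{s-s_3}K^{s-s_*}\delta^4=\delta^4.\qedhere
\]
\end{proof}

\begin{remark}
For $s<s_3$ and any $\alpha$, the usual scaling argument excludes a flow that is $C^4$ at the origin. Such a flow would give $\sup_{t\le T}\|\B(V(t)f)\|_{H^s}\lesssim\|f\|_{H^s}^4$. For the rescalings of a real $f\ne0$ with $\hat f\in C_c^\infty(\R\setminus\{0\})$, this becomes $\lambda^{s-s_3}\lesssim\lambda^{4(s-s_3)}$, which fails as $\lambda\to\infty$. Hence, for every $\alpha\in[1,2]$, the flow is analytic near the origin of $H^s$ exactly when $s\ge s_*$.
\end{remark}

\end{document}
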